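\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\NN}{\mathbb N}
\newcommand{\cantor}{2^{\NN}}
\newcommand{\sub}{\subseteq}
\newcommand{\M}{\mathscr M}
\newcommand{\E}{\mathscr E}
\newcommand{\C}{\mathscr C}
\newcommand{\G}{\mathscr G}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\VV}{\mathbf V}
\newcommand{\BB}{\mathbb B}
\newcommand{\LL}{\mathbb L}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\Ev}{\operatorname{Ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[On a converse to Prokhorov's theorem]{On a converse to Prokhorov's theorem and non-Polish Prokhorov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is consistent with ZFC that a separable metrizable space is Polish as soon as each compact set of probability measures on it is concentrated on a Polish subspace. No definability of the space is assumed.

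The statement fails if $2^{\aleph_0}<2^{\aleph_1}$, and in every extension of a model of CH by a proper forcing with the Laver property. In particular, Laver's model of the Borel Conjecture contains a universally measurable Prokhorov set of reals, even a consonant one, which is not Polish.
\end{abstract}

\maketitle

\section{Introduction}

For a separable metrizable space $X$, let $P(X)$ be the space of all Borel probability measures on $X$, with the weak topology. By Prokhorov's theorem, compact sets in $P(X)$ are uniformly tight if $X$ is Polish. Preiss \cite{P} showed that this fails for the rationals, and that a coanalytic space in which it holds must be Polish. Pol and Zakrzewski \cite{PZ}, whose paper is our starting point, refined the first of these results by means of Mazurkiewicz's sets.

Beyond coanalytic spaces, the converse to Prokhorov's theorem becomes a set-theoretic matter. Cox and Gardner obtained counterexamples from additional axioms, and it is an old problem whether, consistently, every universally measurable Prokhorov subset of $[0,1]$ is Polish, cf. \cite{C}, \cite[Section 8.10]{Bo}. For the stronger property of consonance, Bouziad \cite{Bou2} obtained an independence result within the class of analytic spaces. Krupski \cite{Kr} showed in ZFC that a natural necessary condition, hereditary Baireness of the space of Radon measures, does not characterize Polish spaces.

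We consider the spaces which inherit Prokhorov's theorem from their Polish subspaces, i.e., which have the following property:
\begin{enumerate}
\item[(P)] {\sl for every compact $\M\sub P(X)$ there is a Polish subspace $G$ of $X$ such that $\mu(G)=1$ for all $\mu\in\M$.}
\end{enumerate}
Equivalently, cf. Lemma \ref{hulls}, compact sets in $P(X)$ are uniformly tight and each $\sigma$-compact subset of $X$ lies in a Polish subspace. Such spaces are universally measurable. Our main result seems to be the first converse to Prokhorov's theorem which needs no definability assumption.

\begin{theorem}\label{main}
If ZFC is consistent, then it is consistent that every separable metrizable space with property {\rm(P)} is Polish.
\end{theorem}

This does not settle the problem recalled above, because we are not able to drop the condition on $\sigma$-compact subsets, cf. Section \ref{comments}.

The simplest non-Polish spaces with property (P) are complements of certain uncountable sets of strong measure zero. One might therefore expect Theorem \ref{main}, or even a solution of the whole problem, to come from Laver's model \cite{L}, where no such sets exist. The next two theorems show that neither this model nor its method can give it. The principle $\diamondsuit(2,=)$, recalled in Section \ref{diamond}, follows from $2^{\aleph_0}<2^{\aleph_1}$, cf. \cite{DS}, and holds in Laver's model, cf. \cite{MHD}.

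\begin{theorem}\label{weak diamond}
Assuming $\diamondsuit(2,=)$, there is a non-Polish set $X\sub\cantor$ which has property {\rm(P)} and is consonant.
\end{theorem}

\begin{theorem}\label{laver}
In every extension of a model of CH by a proper forcing with the Laver property, there is a non-Polish set $X\sub\cantor$ with property {\rm(P)}.
\end{theorem}

In particular, the statement in Theorem \ref{main} is independent of ZFC.

In Section \ref{obstruction} we describe a configuration of $\aleph_1$ reals and a sequence of clopen sets, called cliques, which rules out (P). In Section \ref{convex} we show that for a suitable configuration the cliques can be amalgamated. This is used in Section \ref{forcing} to add the required sequence by forcing and to prove Theorem \ref{main}. The general scheme, namely guessing a set at an intermediate stage and spoiling it permanently by a Laver-type forcing, follows Hru\v s\'ak and Ramos-Garc\'\i a \cite{HR}. Theorems \ref{weak diamond} and \ref{laver} are proved in Section \ref{examples}.

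\section{An obstruction to property (P)}\label{obstruction}

\subsection{Hulls}
It suffices to prove Theorem \ref{main} for subsets of $\cantor$. Indeed, let $\pi$ map $\cantor$ continuously onto a metrizable compactification of $X$. If $X$ has (P), then so does $\pi^{-1}(X)$, and if the complement of $\pi^{-1}(X)$ is $\sigma$-compact, then so is the remainder of $X$.

For $X\sub\cantor$ we always write $A=\cantor\setminus X$, and we identify $P(X)$ with the subspace of $P(\cantor)$ consisting of the measures which vanish on all compact subsets of $A$. A {\sl hull} is a $\sigma$-compact set in $\cantor$ containing $A$. Thus (P) says that each compact set in $P(X)$ vanishes on some hull.

Let $K(\cantor)$ be the space of compact sets with the Vietoris topology. The function $(\mu,K)\mapsto\mu(K)$ is upper semi-continuous, and so is its supremum over a compact set of $\mu$'s, or of $K$'s.

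\begin{lemma}\label{hulls}
Let $X\sub\cantor$ be a nonempty set with property {\rm(P)}. Then each $\sigma$-compact set in $P(X)$ vanishes on a hull, each $\sigma$-compact subset of $X$ misses a hull, and each $\mu\in P(X)$ is concentrated on a $\sigma$-compact subset of $X$.
\end{lemma}

\begin{proof}
If the sets $\M_n\sub P(X)$ are compact and $\mu_0\in P(X)$, we apply (P) to the compact set
$\{\mu_0\}\cup\bigcup_n\{(1-2^{-n})\mu_0+2^{-n}\mu:\mu\in\M_n\}$. The second assertion follows by considering Dirac measures, and the third by tightness of measures on Polish spaces.
\end{proof}

\subsection{Slaloms}
We define inductively
\[
m_n=2^{n+1}h_0\cdots h_{n-1},\qquad h_n=m_n^{n+1},\qquad\text{and let}\quad Z=\prod_n h_n,
\]
where $h_n=\{0,\dots,h_n-1\}$. A {\sl slalom of order $d$} is a sequence $t$ of sets $t(n)\sub h_n$ with $|t(n)|\le m_n^d$, and a {\sl slalom} is a slalom of some finite order. Since $n+1\le 2^n<m_n$, multiplying the sizes by $n+1$ or by $2^n$ raises the order by at most one.

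A point $z\in Z$ {\sl avoids} $t$ if $z(n)\notin t(n)$ for all $n$, and it {\sl evades} $t$ if this holds for all but finitely many $n$. As $(n+1)m_n^n<h_n$, any countably many slaloms are evaded by a single point. A set in $Z$ is {\sl large} if each slalom is evaded by one of its points. A probability measure $\nu$ on $Z$ is {\sl $j$-spread} if $\nu\{z:z(n)=u\}\le2^{-n}$ for all $n\ge j$ and $u\in h_n$.

We need the following variant of Frostman's lemma.

\begin{lemma}\label{frostman}
If the union of compact sets $E_i\sub Z$, $i\in\NN$, is large, then some $E_i$ carries a measure which is $j$-spread for some $j$.
\end{lemma}

\begin{proof}
From the tree of initial segments of points of $E_i$ we remove, by transfinite induction, each node of any length $n$ which has fewer than $2^n$ immediate successors not yet removed. If a node of length $j$ is never removed, we obtain a $j$-spread measure on $E_i$ by starting from this node and dividing the mass equally among the surviving successors.

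Otherwise, let the rank of a node be the stage of its removal. A node $\sigma$ of length $n$ has fewer than $2^n$ immediate successors whose rank is not smaller than that of $\sigma$. Let $t_i(n)$ consist of the last terms of these successors, for all such $\sigma$. Then $t_i$ has order $1$, and no point of $E_i$ evades it, since ranks cannot decrease forever. If this happened for all $i$, no point of $\bigcup_iE_i$ would evade the slalom $n\mapsto\bigcup_{i\le n}t_i(n)$.
\end{proof}

\subsection{Cliques}
Let
\[
W=Z\times Z\times\cantor\times K(\cantor)^{\NN}.
\]
This is a compact zero-dimensional space, and we write its points as $q=(z_q,w_q,y_q,(F_{q,k})_k)$. Let $R_k$ be the set of pairs $(q,q')\in W\times W$ such that
\begin{equation}\label{R}
y_{q'}\notin F_{q,k}\quad\text{or}\quad\exists n\ge k\ \bigl(z_q(n)=w_{q'}(n)\ \text{ or }\ z_{q'}(n)=w_q(n)\bigr).
\end{equation}
The set $R_k$ is open. A {\sl $k$-clique} is a clopen set $O\sub W$ with $O\times O\sub R_k$. We denote by $\C_k$ the countable set of $k$-cliques.

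\begin{lemma}\label{seal}
Let $X\sub\cantor$ be nonempty and let $p_\alpha=(z_\alpha,w_\alpha,y_\alpha,(F_{\alpha,k})_k)$, $\alpha<\omega_1$, be points of $W$ such that
\begin{enumerate}
\item[(i)] the set $\{z_\alpha:\alpha<\omega_1\}$ is large,
\item[(ii)] $y_\alpha\in A$, and the sets $F_{\alpha,0}\sub F_{\alpha,1}\sub\ldots$ cover $A$, for each $\alpha$,
\item[(iii)] there are $O_k\in\C_k$ such that each $p_\alpha$ belongs to all but finitely many $O_k$.
\end{enumerate}
Then $X$ does not have property {\rm(P)}.
\end{lemma}

\begin{proof}
Let $W_j=\bigcap_{k\ge j}O_k$, and let $\M_j$ be the set of $y$-marginals of those $\nu\in P(W_j)$ whose $z$-marginal is $j$-spread. The sets $\M_j$ are compact and increase with $j$.

We check that $\M_j\sub P(X)$. Given $\nu$ as above, let
\[
t(n)=\{u:\nu\{q:w_q(n)=u\}>2^{-n}\}.
\]
By (i), some $z_\alpha$ evades $t$. By the Borel--Cantelli lemma, for $\nu$-almost every $q$ there are only finitely many $n$ with $z_\alpha(n)=w_q(n)$ or $z_q(n)=w_\alpha(n)$. On the other hand, $(p_\alpha,q)\in R_k$ for all large $k$, by (iii). Hence $y_q\notin F_{\alpha,k}$ for all large $k$, cf. \eqref{R}. So the $y$-marginal of $\nu$ vanishes on $\bigcup_kF_{\alpha,k}\supseteq A$.

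Now let $\bigcup_iL_i$ be any hull, with $L_i$ compact. The compact sets $\{q\in W_j:y_q\in L_i\}$ cover all points $p_\alpha$. By Lemma \ref{frostman}, the $z$-projection of one of them carries a spread measure. Lifting it to that set, we get an element of $\bigcup_j\M_j$ concentrated on some $L_i$. Thus $\bigcup_j\M_j$ vanishes on no hull, and Lemma \ref{hulls} applies.
\end{proof}

\section{Amalgamation of cliques}\label{convex}

\subsection{Saturated families}
We identify subsets of $\omega_1$ with their indicators. A nonempty family $\E$ of functions $f:\omega_1\to[0,1]$ is {\sl saturated} if it is convex, closed downwards, and closed under suprema of increasing sequences. It is then closed under lower limits of arbitrary sequences. By $\sat(\mathscr F)$ we denote the least saturated family containing $\mathscr F$.

\begin{lemma}\label{union}
If $\E_0,\E_1$ are saturated and a set $B\sub\omega_1$ belongs to $\sat(\E_0\cup\E_1)$, then $B\in\E_0$ or $B\in\E_1$.
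\end{lemma}

\begin{proof}
Let $\E$ consist of the functions $f:\omega_1\to[0,1]$ for which there are $\lambda_0,\lambda_1\ge0$ with $\lambda_0+\lambda_1=1$ and
\[
(f-1+\lambda_i)^+\in\lambda_i\E_i\quad\text{for } i=0,1.
\]
This family contains $\E_0\cup\E_1$ and is closed downwards. It is convex, as $x\mapsto x^+$ is a convex function. It is closed under increasing limits: we pass to a subsequence along which the coefficients converge, and note that the $i$-th condition is trivial if $\lambda_i=0$. Hence $B\in\E$, which means that $\lambda_i1_B\in\lambda_i\E_i$ for $i=0,1$. One of the $\lambda_i$ is positive.
\end{proof}

\subsection{Systems}
A {\sl system} consists of points $y_\alpha\in\cantor$ and compact sets $F_{\alpha,0}\sub F_{\alpha,1}\sub\ldots$ in $\cantor$, for $\alpha<\omega_1$, such that, letting $T_\alpha=\bigcup_kF_{\alpha,k}$,
\begin{enumerate}
\item[(S1)] a compact set which misses some $T_\gamma$ misses $T_\alpha$ for all but countably many $\alpha$,
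\item[(S2)] for any $k$ and any uncountable $\Gamma\sub\omega_1$, a saturated family containing the sets $\{\alpha:y_\alpha\notin F_{\gamma,k}\}$, $\gamma\in\Gamma$, contains a co-countable set.
\end{enumerate}
For $B\sub\omega_1$ and $V\sub\cantor$ we write $B[V]=\{\alpha\in B:y_\alpha\in V\}$. Let $(\BB,\lambda)$ be the measure algebra of $2^{\omega_1}$. Compact sets and measures are interpreted in generic extensions through their codes, and those coded in the ground model are called {\sl old}.

\begin{proposition}\label{system}
Assume CH. Let $X\sub\cantor$ have property {\rm(P)} and not be a $G_\delta$-set. Then either there is, or $\BB$ forces that there is, a system such that each $T_\alpha$ is an old hull and each $y_\alpha$ lies in an old compact subset of $A$.
\end{proposition}

\begin{proof}
By CH and Lemma \ref{hulls} there are hulls $T_\alpha=\bigcup_kF_{\alpha,k}$, with $F_{\alpha,k}$ compact and increasing in $k$, such that
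\begin{equation}\label{miss}
\text{each compact subset of $X$ meets $T_\alpha$ for only countably many $\alpha$.}
\end{equation}
This gives (S1). Let us say that a measure {\sl charges} $A$ if it is positive on a compact subset of $A$.

\smallskip
{\sl Case 1.} For every compact $\M\sub P(\cantor)$ whose elements all charge $A$, there is a $\sigma$-compact $S\sub A$ with $\mu(S)>0$ for all $\mu\in\M$.

In this case no forcing is needed. Since $A$ is not $\sigma$-compact, CH provides $y_\alpha\in A$ such that each compact subset of $A$ contains $y_\alpha$ for only countably many $\alpha$. Let $k$, $\Gamma$ and a saturated family $\E$ be as in (S2). For rational $\varepsilon\in(0,1)$ consider the compact set
\[
\M_\varepsilon=\{\mu\in P(\cantor):\mu(F_{\gamma,k})\ge\varepsilon\text{ for all }\gamma\in\Gamma\}.
\]
By Lemma \ref{hulls} and \eqref{miss}, all its elements charge $A$. So there are compact sets $S_n\sub A$ whose union $S$ is positive for all elements of all $\M_\varepsilon$. The set $B=\{\alpha:y_\alpha\notin S\}$ is co-countable, and it is enough to show that $(1-\varepsilon)1_B\in\E$ for each $\varepsilon$.

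Suppose this fails for some $\varepsilon$. We argue as in Choquet's capacitability theorem. Since open sets are increasing unions of clopen sets, we can choose clopen sets $V_0\supseteq V_1\supseteq\ldots$ with
\[
V_n\cap S_n=\emptyset\quad\text{and}\quad(1-\varepsilon)1_{B[V_n]}\notin\E.
\]
The compact set $L=\bigcap_nV_n$ misses $S$, so $P(L)\cap\M_\varepsilon=\emptyset$. Hence for each $\mu\in P(L)$ there is a clopen set $U$ with $\mu(U)<\varepsilon$ which contains some $F_{\gamma,k}$, $\gamma\in\Gamma$. By the Hahn--Banach theorem, a convex combination $g$ of indicators of such sets satisfies $g<\varepsilon$ on $L$, and therefore on some $V_n$. The function $\alpha\mapsto1-g(y_\alpha)$ belongs to $\E$ and dominates $(1-\varepsilon)1_{B[V_n]}$, a contradiction.

\smallskip
{\sl Case 2.} A compact set $\M'$ witnesses that Case 1 fails.

The closures of the sets $\{\mu\in\M':\mu(S)=0\}$, for $\sigma$-compact $S\sub A$, are nonempty, and the intersection of countably many of them contains another one. So there is a least one, $\M$. All elements of $\M$ charge $A$, and
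\begin{equation}\label{dense}
\{\mu\in\M:\mu(S)=0\}\text{ is dense in $\M$, for each $\sigma$-compact $S\sub A$.}
\end{equation}

We force with $\BB$. As $\BB$ is $\omega^\omega$-bounding, a compact set missing $T_\gamma$ lies in an old compact set missing $T_\gamma$, so (S1) remains true. In the extension, call an open set $U\sub\cantor$ {\sl thick} if there is an old countable dense set $\Delta\sub\M$ such that each old compact set disjoint from $U$ is null for all $\mu\in\Delta$.

\begin{claim}\label{A}
In the extension, let $k\in\NN$, let $\Gamma\sub\omega_1$ be uncountable, and let $\mathscr V$ be the family of clopen sets which miss $F_{\gamma,k}$ for uncountably many $\gamma\in\Gamma$. Then the union of some increasing sequence in $\mathscr V$ is thick.
\end{claim}

For $V\in\mathscr V$, let $E_V$ be the complement of $\bigcup\{V'\in\mathscr V:V'\supseteq V\}$, and let $E_V=\emptyset$ for other clopen $V$. An old point of $X$ lies in $F_{\gamma,k}$ for only countably many $\gamma$, and it has only countably many clopen neighbourhoods. Hence it is not in $E_V$. Choose names $\dot E_V$ for which this is forced outright. In the ground model, the sets
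\[
\{y:\lambda(\|y\in\dot E_V\|)\ge1/i\}
\]
are compact by Fatou's lemma, and they lie in $A$. By \eqref{dense}, all of them are null for the measures in some old countable dense set $\Delta\sub\M$. By Fubini's theorem, $\mu(E_V)=0$ for all $V$ and all $\mu\in\Delta$.

Let $(\mu_n)$ be an old list of $\Delta$ in which each element appears infinitely often. The family $\mathscr V$ belongs to the submodel generated by countably many coordinates of $2^{\omega_1}$, so there is a sequence $(x_n)$ which is random over this submodel for $\prod_n\mu_n$. No $x_n$ lies in any $E_V$. Starting with $V_0=\emptyset$, we can therefore pick $V_{n+1}\in\mathscr V$ containing $V_n\cup\{x_n\}$. An old compact set which is positive for some $\mu\in\Delta$ contains some $x_n$. So $\bigcup_nV_n$ is thick, proving the claim.

\begin{claim}\label{B}
The intersection of countably many thick sets meets an old compact subset of $A$.
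\end{claim}

Suppose that $b\in\BB$ forces the sets $\dot U_i$ to be a counterexample. We work in the ground model. For each $i$, split $b$ into countably many conditions $b_{ij}$, each forcing that a particular set $\Delta_{ij}$ witnesses thickness of $\dot U_i$. By Fatou's lemma, the families
\[
\mathscr L_{ijl}=\{K\in K(\cantor):\lambda(b_{ij}\wedge\|K\cap\dot U_i=\emptyset\|)\ge1/l\}
\]
are compact. Hence the measures in $\M$ which vanish on all members of $\mathscr L_{ijl}$ form a $G_\delta$-set. This set is dense, as it contains $\Delta_{ij}$. Let $\mu\in\M$ belong to all these $G_\delta$-sets.

Since $\mu$ charges $A$, there is a nonempty compact $K\sub A$ whose nonempty relatively open subsets are all $\mu$-positive. By the Baire theorem, $b$ forces that some nonempty relatively clopen subset of $K$ misses some $\dot U_i$. One of these countably many subsets belongs then to some $\mathscr L_{ijl}$, so it is $\mu$-null. This contradiction proves the claim.

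\smallskip
CH holds in the extension. By Claim \ref{B}, we can pick points $y_\alpha$ in old compact subsets of $A$ so that each thick set contains $y_\alpha$ for all but countably many $\alpha$. Then (S2) follows from Claim \ref{A}.
\end{proof}

\subsection{Rich sets of cliques}\label{rich}
Let us fix a system and points $z_\alpha\in Z$. We choose $w_\alpha\in Z$ which agrees infinitely often with each $z_\beta$, $\beta\le\alpha$, and we let $p_\alpha=(z_\alpha,w_\alpha,y_\alpha,(F_{\alpha,k})_k)$. Then, cf. \eqref{R},
\begin{equation}\label{related}
(p_\alpha,p_\beta)\in R_k\quad\text{for all }\alpha,\beta,k.
\end{equation}
For $O\sub W$, let $O^*=\{\alpha:p_\alpha\in O\}$.

\begin{lemma}\label{flag}
Let $\E$ be saturated and let $B\sub\omega_1$, $B\notin\E$. There are a compact set $C\sub\cantor$ and $\delta<\omega_1$ such that $C\cap T_\alpha=\emptyset$ for $\alpha\ge\delta$, and $(B\cap\delta)\cup B[V]\notin\E$ for each clopen $V\supseteq C$.
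\end{lemma}

\begin{proof}
Call a clopen set $V$ {\sl essential} if $(B\cap\delta)\cup B[V]\notin\E$ for some $\delta<\omega_1$. The set $\cantor$ is essential.

If $V$ is essential and $k\in\NN$, then $V\setminus F_{\gamma,k}$ contains an essential set for all but countably many $\gamma$. Indeed, suppose that the set $\Gamma$ of exceptions is uncountable, and let
\[
\E'=\{f:1_{B\cap\delta}+f\cdot1_{B[V]\setminus\delta}\in\E\text{ for all }\delta<\omega_1\}.
\]
For $\gamma\in\Gamma$, the set $V\setminus F_{\gamma,k}$ is an increasing union of inessential clopen sets, so $\{\alpha:y_\alpha\notin F_{\gamma,k}\}\in\E'$. The family $\E'$ is saturated, hence by (S2) it contains a co-countable set. But then $V$ is not essential.

Pick $\gamma$ which is not an exception for any pair $(V,k)$. There are essential sets $V_0\supseteq V_1\supseteq\ldots$ with $V_k\cap F_{\gamma,k}=\emptyset$. The set $C=\bigcap_kV_k$ misses $T_\gamma$, and each of its clopen neighbourhoods contains some $V_k$. By (S1), any sufficiently large $\delta$ works.
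\end{proof}

\begin{lemma}\label{amalgam}
Let $\E_0,\E_1$ be saturated and let $O_i\in\C_k$ satisfy $O_i^*\notin\E_i$ for $i=0,1$. Then there is $O\in\C_k$ with $O^*\notin\E_0\cup\E_1$.
\end{lemma}

\begin{proof}
It is enough to find clopen sets $O_i'\sub O_i$ with $(O_i')^*\notin\E_i$ and $O_0'\times O_1'\sub R_k$. Indeed, we can then repeat this with the indices exchanged, and let $O$ be the union of the two resulting sets.

Let $C$ and $\delta$ be given by Lemma \ref{flag} for $\E_1$ and $O_1^*$. For $\alpha\ge\delta$, the set $F_{\alpha,k}$ misses a clopen neighbourhood of $C$. Using closure under increasing unions, first for $\E_0$ and then for $\E_1$, we find a clopen $V\supseteq C$ and a finite $D\sub\{p_\alpha:\alpha<\delta\}$ such that the compact sets
\[
Q_0=O_0\cap(D\cup\{q:F_{q,k}\cap V=\emptyset\}),\qquad Q_1=O_1\cap(D\cup\{q:y_q\in V\})
\]
satisfy $Q_i^*\notin\E_i$.

The set of $q$ such that $(q,p),(p,q)\in R_k$ for all $p\in D$ is open, and it contains all $p_\alpha$, by \eqref{related}. Hence it contains a clopen set $H$ with $(Q_i\cap H)^*\notin\E_i$ for $i=0,1$. If $q\in Q_0\cap H$ and $q'\in Q_1\cap H$, then either one of these points is in $D$, or $y_{q'}\in V$ and $F_{q,k}\cap V=\emptyset$. In both cases $(q,q')\in R_k$. Since $R_k$ is open, we can let $O_i'$ be a sufficiently small clopen neighbourhood of $Q_i\cap H$.
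\end{proof}

We call a set $e\sub\C_k$ {\sl rich} if $\sat\{O^*:O\in e\}$ contains $O^*$ for every $O\in\C_k$.

\begin{proposition}\label{ideal}
The subsets of $\C_k$ which are not rich form a proper ideal. For each $\alpha$, the set $\{O\in\C_k:p_\alpha\notin O\}$ is in this ideal.
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas \ref{amalgam} and \ref{union}. For the second one, the functions vanishing at $\alpha$ form a saturated family, while by \eqref{related} some $k$-clique contains $p_\alpha$.
\end{proof}

\section{Adding cliques by forcing: a proof of Theorem \ref{main}}\label{forcing}

We have to achieve (iii) of Lemma \ref{seal} without destroying (i). To this end we use Laver-type forcing with specially chosen ultrafilters. The idea of choosing the ultrafilters so that a given real stays generic over a countable model appears, for random reals, in \cite{GKSW}.

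We keep the notation of Section \ref{rich}, identifying cliques with their integer codes. By a {\sl model} we mean a countable $N\prec H(\chi)$, with $\chi$ large and regular, which contains the sequence $(z_\alpha)_{\alpha<\omega_1}$. We write $z_N=z_{N\cap\omega_1}$, and we call $N$ {\sl good} if $z_N$ evades all slaloms in $N$.

\subsection{The ultrafilters}
A {\sl test} is a map $\varphi$ from $\C_k$ into the compact space of slaloms of some fixed order. For $z\in Z$, let
\[
E(\varphi,z)=\{O\in\C_k:z\text{ avoids }\varphi(O)\}.
\]

\begin{lemma}\label{key}
Let a model $N$ contain the sequence $(p_\alpha)$, a set $e\sub\C_k$, a test $\varphi$ and a slalom $t$. Assume that for each $l$ the set
\[
e_l=\{O\in e:\varphi(O)(n)=t(n)\text{ for all }n<l\}
\]
is rich. If $z$ avoids $t$ and evades all slaloms in $N$, then $e\cap E(\varphi,z)$ is rich.
\end{lemma}

\begin{proof}
Let the values of $\varphi$ have order $d$. A {\sl weight} is a sequence $\tau$ of functions $\tau_n:h_n\to[0,1]$ with $\sum_u\tau_n(u)\le m_n^d$. The weights form a compact convex set, and we regard slaloms of order $d$ as weights. Let $\tau(z)=\sum_n\tau_n(z(n))$.

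We observe first that
\begin{equation}\label{semi}
\text{if $(\tau^l)_l\in N$ converges to $\tau$, then }\liminf_l\tau^l(z)\le\tau(z).
\end{equation}
Indeed, passing in $N$ to a subsequence, we can assume that $|\tau^l_n-\tau_n|\le2^{-l}$ for $n<l$. The slalom
\[
n\mapsto\{u:\tau_n^l(u)>2^{-n}\text{ for some }l\le n\}
\]
has order $d+2$ and belongs to $N$, so $z$ evades it. Hence $\tau^l(z)\le\tau(z)+l2^{-l}+2^{1-l}$ for all large $l$.

Let $\mathscr D$ be the least set of pairs $(f,\tau)$, with $f:\omega_1\to[0,1]$ and $\tau$ a weight, which contains the pairs $(O^*,\varphi(O))$ for $O\in e$ and is closed under three operations: convex combinations, decreasing the first coordinate, and pointwise limits of sequences. It is generated in $\omega_1$ stages, and it belongs to $N$.

Let $O\in\C_k$. For each $l$, consider the functions $f$ such that $(f,\tau)\in\mathscr D$ for some $\tau$ agreeing with $t$ below $l$. By compactness of the set of weights, they form a saturated family. Since $e_l$ is rich, this family contains $O^*$. Letting $l\to\infty$, we get
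\begin{equation}\label{inD}
(O^*,t)\in\mathscr D\cap N.
\end{equation}

Let $\E=\sat\{O^*:O\in e\cap E(\varphi,z)\}$. We show that
\begin{equation}\label{loss}
(f-\tau(z))^+\in\E\quad\text{for all }(f,\tau)\in\mathscr D\cap N,
\end{equation}
by induction on the stage at which the pair appears. For a generator $(O^*,\varphi(O))$, either $O\in E(\varphi,z)$, or $\tau(z)\ge1$ and the function in \eqref{loss} is zero. Any other pair in $\mathscr D\cap N$ is, by elementarity, obtained by one of the operations from a finite or infinite sequence of earlier pairs, the sequence itself being in $N$. For convex combinations we use convexity of $x\mapsto x^+$, and decreasing $f$ is harmless. If $(f_l,\tau^l)\to(f,\tau)$, then by \eqref{semi} we have $(f-\tau(z))^+\le\liminf_l(f_l-\tau^l(z))^+$ along a subsequence. This proves \eqref{loss}.

Since $t(z)=0$, \eqref{inD} and \eqref{loss} give $O^*\in\E$ for all $O\in\C_k$.
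\end{proof}

\begin{proposition}\label{ultra}
Assume CH. For each $k$ there is an ultrafilter $\U_k$ on $\C_k$ such that
\begin{enumerate}
\item[(i)] $\{O:p_\alpha\in O\}\in\U_k$ for each $\alpha$,
\item[(ii)] if a good model $N$ contains $\U_k$ and a test $\varphi$, and $z_N$ avoids $\lim_{\U_k}\varphi$, then $E(\varphi,z_N)\in\U_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a continuous increasing chain of models $N_\beta$, $\beta<\omega_1$, which contain $(p_\alpha)$ and cover $H(\aleph_1)$. Along with it we construct an increasing chain of ultrafilters $\F_\beta$ of the algebras $N_\beta\cap\mathcal P(\C_k)$, consisting of rich sets, with $\F_\beta\in N_{\beta+1}$. At limits we take unions. At successor steps we use Proposition \ref{ideal}, by which any filter of rich sets extends to an ultrafilter of rich sets.

Suppose that $\delta$ is a limit ordinal and $z_\delta$ evades all slaloms in $N_\delta$. For a test $\varphi\in N_\delta$, the slalom $\lim_{\F_\delta}\varphi$ is already determined by some $\F_\beta$, $\beta<\delta$, so it lies in $N_\delta$. Consider the sets $E(\varphi,z_\delta)$ for those tests $\varphi\in N_\delta$ whose limit is avoided by $z_\delta$. This family is closed under finite intersections, since we can take unions of tests. By Lemma \ref{key}, it generates together with $\F_\delta$ a filter of rich sets. We put all these sets into $N_{\delta+1}$ and $\F_{\delta+1}$.

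The ultrafilter $\U_k=\bigcup_\beta\F_\beta$ satisfies (i), by Proposition \ref{ideal}. Moreover, there is a continuous increasing chain of countable sets $H_\beta$ with union $H(\aleph_1)$ such that, whenever $\delta$ is a limit and $z_\delta$ evades all slaloms in $H_\delta$, the implication in (ii) holds for $z_\delta$ and all tests in $H_\delta$. A good model $N$ containing $\U_k$ contains such a chain, by elementarity, and then $N\cap H(\aleph_1)=H_{N\cap\omega_1}$. This gives (ii).
\end{proof}

\subsection{The forcing}
Let $\LL$ consist of the trees $c\sub\bigcup_l\prod_{k<l}\C_k$ with a distinguished stem, comparable with all nodes, such that $\{O:s^\frown O\in c\}\in\U_{|s|}$ for every $s\in c$ extending the stem. This forcing is $\sigma$-centered. By Proposition \ref{ultra}(i), its generic sequence $(O_k)$ satisfies (iii) of Lemma \ref{seal}.

As usual, for each node $s$ and each statement, some condition with stem $s$ decides the statement. Indeed, if this fails for $s$, then it fails for $\U_{|s|}$-almost all successors of $s$. We then get a condition no extension of which decides the statement.

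Let us call a forcing $\mathbb Q$ {\sl preserving} if the following holds for each good model $N$ containing $\mathbb Q$:
\begin{enumerate}
\item[$(*)$] Let $N$ contain a name $\dot t$ for a slalom of order $d$, a slalom $t$ avoided by $z_N$, and a decreasing sequence of conditions $c_l$ forcing $\dot t|l=t|l$. Then some $N$-generic $c\le c_0$ forces that $z_N$ avoids $\dot t$ and evades all slaloms in $N[G]$.
\end{enumerate}

\begin{lemma}\label{preserving}
The forcings $\BB$ and $\LL$ are preserving.
\end{lemma}

\begin{proof}
Both are c.c.c., so all conditions are $N$-generic. Let $z=z_N$.

For $\BB$, the point $z$ evades the slalom
\[
n\mapsto\{u:\lambda(c_l\wedge\|u\in\dot t(n)\|)>2^{-n}\lambda(c_l)\text{ for some }l\le n\},
\]
which is in $N$. Hence, for large $l$, the condition $c=c_l\wedge\|z\text{ avoids }\dot t\|$ has measure at least $(1-2^{1-l})\lambda(c_l)>0$. The same computation with $c_l=1$ and the Borel--Cantelli lemma show that $z$ is forced to evade every slalom in $N[G]$.

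For $\LL$, let $\dot t\in N$ be any name for a slalom of order $d$. For a node $s$, let $t_s(n)$ be the value of $\dot t(n)$ forced by some condition with stem $s$. Then $t_s\in N$ is a slalom of order $d$, and it is the $\U_{|s|}$-limit of the test $O\mapsto t_{s^\frown O}$, which is in $N$. If $z$ avoids $t_s$, then a repeated use of Proposition \ref{ultra}(ii) gives a condition with stem $s$ such that $z$ avoids $t_{s'}$ for all its nodes $s'\supseteq s$. Therefore,
\begin{equation}\label{stem}
\text{if $z$ avoids $t_s$, some condition with stem $s$ forces that $z$ avoids $\dot t$.}
\end{equation}
In any case $z$ evades $t_s$. So \eqref{stem} applies once finitely many terms of $\dot t$ are replaced by $\emptyset$. By density, $z$ is forced to evade $\dot t$, and hence all slaloms in $N[G]$.

Finally, in the situation of $(*)$, let $s_l$ be the stem of $c_l$. Then $t_{s_l}|l=t|l$, and $z$ evades the slalom $n\mapsto\bigcup_{l\le n}t_{s_l}(n)$. So $z$ avoids $t_{s_l}$ for some $l$, and we intersect $c_l$ with the condition given by \eqref{stem}.
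\end{proof}

We use Shelah's preservation theorem, in the form proved by Goldstern and Kellner \cite{GK}, for the closed relations ``$z(n)\notin t(n)$ for all $n\ge j$'', each slalom being coded together with its order. It gives the following.

\begin{theorem}[{\cite{GK}}]\label{iteration}
Let $\mathbb P$ be a countable support iteration of proper preserving forcings, and let $N$ be a good model containing the iteration. Each condition in $\mathbb P\cap N$ has an $N$-generic extension forcing that $z_N$ evades all slaloms in $N[G]$.
\end{theorem}

Two remarks relate this to the wording in \cite{GK}. The hypothesis there involves finitely many names, each avoided from some level on. This reduces to $(*)$ by deleting the earlier terms and taking the union. Also, the hypothesis there is stated for all pairs consisting of a model and a real covering it. However, the proof, in Section 4 of \cite{GK}, fixes one such pair $(N,\eta)$ and applies the hypothesis on the $\xi$-th iterand only to $(N[G_\xi],\eta)$, below an $N$-generic condition forcing that $\eta$ covers $N[G_\xi]$. For $\eta=z_N$, the model $N[G_\xi]$ is then good and $z_{N[G_\xi]}=z_N$.

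\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{main}]
Let the ground model $\VV$ satisfy GCH and $\diamondsuit$ on the set $\Sigma$ of ordinals $\xi<\omega_2$ of cofinality $\omega_1$. We enumerate the slaloms in type $\omega_1$, and we fix once and for all points $z_\delta$, each evading the first $\delta$ of them. Every model containing the enumeration is then good.

We define a countable support iteration $(\mathbb P_\xi,\dot{\mathbb Q}_\xi)_{\xi<\omega_2}$ of c.c.c. forcings of size at most $\aleph_1$, with intermediate extensions $\VV_\xi$. Let us recall the standard facts, cf. \cite{Sh}. The iteration is proper and $\aleph_2$-c.c., and CH holds in $\VV_\xi$ for $\xi<\omega_2$. If $\xi\le\omega_2$ has uncountable cofinality, then each real in $\VV_\xi$ appears at an earlier stage. In the usual way, cf. \cite{HR}, the diamond sequence provides $\mathbb P_\xi$-names $\dot X_\xi$, $\xi\in\Sigma$, such that for each $\mathbb P_{\omega_2}$-name $\dot X$ for a subset of $\cantor$, the equality $\dot X\cap\VV_\xi=\dot X_\xi$ is forced for stationarily many $\xi\in\Sigma$.

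Suppose that $\xi\in\Sigma$ and that, in $\VV_\xi$, the set $X_\xi$ has (P) and is not $G_\delta$. We let $\mathbb Q_\xi$ be trivial or $\BB$, so that $\VV_{\xi+1}$ contains a system for $X_\xi$ as in Proposition \ref{system}. In $\VV_{\xi+1}$ we form from this system and the points $z_\alpha$ the points $p_\alpha$ and the ultrafilters $\U_k$, and we let $\mathbb Q_{\xi+1}=\LL$. All other iterands are trivial.

By Lemma \ref{preserving} and Theorem \ref{iteration}, the set $\{z_\alpha:\alpha<\omega_1\}$ is large in $\VV_{\omega_2}$. Assume that in $\VV_{\omega_2}$ a set $X\sub\cantor$ has (P) and is not $G_\delta$. For all $\xi\in\Sigma$ in some club,
\[
(H(\aleph_1)^{\VV_\xi},\in,X\cap\VV_\xi)\prec(H(\aleph_1),\in,X),
\]
and by the chain condition the club can be taken in $\VV$. Fix such a $\xi$ with $X\cap\VV_\xi=X_\xi$. By elementarity, $X_\xi$ has (P) and is not $G_\delta$ in $\VV_\xi$, so at stage $\xi+1$ we have defined the points $p_\alpha$ and added the cliques $O_k$.

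Elementarity also shows that the hulls for $X_\xi$ in $\VV_\xi$ are hulls for $X$, and that compact sets which miss $X_\xi$ in $\VV_\xi$ miss $X$. Thus conditions (i)--(iii) of Lemma \ref{seal} hold in $\VV_{\omega_2}$. So $X$ does not have (P), a contradiction.
\end{proof}

\section{Non-Polish spaces with property (P)}\label{examples}

\subsection{A proof of Theorem \ref{weak diamond}}\label{diamond}
The principle $\diamondsuit(2,=)$ says that for every $\Phi:2^{<\omega_1}\to2$ which is Borel on each $2^\alpha$, there is $g\in2^{\omega_1}$ such that, for each $f\in2^{\omega_1}$, the equality $\Phi(f|\alpha)=g(\alpha)$ holds for stationarily many $\alpha$, cf. \cite{MHD}.

We identify $\cantor$ with $\mathcal P(\NN)$. For $s\in2^{<\omega_1}$ we define sets $a_s\sub b_s\sub\NN$ with $b_s\setminus a_s$ infinite, so that modulo finite sets $a_s$ increases and $b_s$ decreases along branches. We start with $(\emptyset,\NN)$. Let $c_s$ consist of $a_s$ and every second element of $b_s\setminus a_s$. We assign the pair $(a_s,c_s)$ to $s^\frown1$, and the pair $(c_s,b_s)$ to $s^\frown0$.

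At a limit level we use a fixed increasing cofinal sequence $(\alpha_n)$. We let
\[
a=\bigcup_n\Bigl(a_{s|\alpha_n}\cap\bigcap_{i\le n}b_{s|\alpha_i}\Bigr),
\]
we build an infinite pseudo-intersection $d$ of the sets $b_{s|\alpha_n}\setminus a_{s|\alpha_n}$ by always choosing the least available point, and we put $a_s=a\setminus d$, $b_s=a\cup d$. On each level these sets are Borel functions of $s$.

For limit $\alpha$, we read an element of $2^\alpha$ as a pair consisting of a code for an $F_\sigma$- or $G_\delta$-set $\G\sub\cantor$ and a sequence $s\in2^\alpha$. We let $\Phi$ take the value $1$ exactly when $c_s\in\G$. Let $g$ be given by $\diamondsuit(2,=)$, and let
\[
A=\{a\sub\NN:a\setminus a_{g|\alpha}\text{ is finite for some }\alpha\},\qquad X=\cantor\setminus A.
\]
Then
\begin{equation}\label{spill}
\text{each $F_\sigma$- or $G_\delta$-set $\G\supseteq A$ contains some $b_{g|\alpha}$.}
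\end{equation}
Indeed, for some $\alpha$ we have $g(\alpha)=1$ if and only if $c_{g|\alpha}\in\G$. If $g(\alpha)=0$, then $c_{g|\alpha}=a_{g|(\alpha+1)}\in A\sub\G$, which is impossible. So $g(\alpha)=1$ and $b_{g|(\alpha+1)}=c_{g|\alpha}\in\G$.

No $b_{g|\alpha}$ belongs to $A$, so $A$ is not $F_\sigma$ and $X$ is not Polish. The compact sets $K_n(a)=\{y:y\sub a\cup n\}$ depend continuously on $a$. They lie in $A$ if $a\in A$, and their union is a hull if $a=b_{g|\alpha}$. For a compact $\M\sub P(X)$, the set of $a$ such that $\M$ vanishes on all $K_n(a)$ is a $G_\delta$-set containing $A$. So \eqref{spill} yields (P).

By Jordan's theorem \cite{J}, cf. \cite{HSZ}, $X$ is consonant if and only if the first player has no winning strategy in the following game. In each round she plays a family of open sets such that every compact subset of $A$ lies in one of them, and the second player picks a member of this family. He wins if his sets cover $A$.

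Each such family has a countable subfamily of the same kind, so we can assume that a given strategy uses only countably many families. The set of $a$ such that each $K_n(a)$ lies in a member of each of these families is a $G_\delta$-set containing $A$. By \eqref{spill} it contains some $b=b_{g|\alpha}$. The second player defeats the strategy by covering $K_n(b)$ in the $n$-th round. \qed

\subsection{A proof of Theorem \ref{laver}}\label{proof laver}
Suppose first that $\mathfrak b=\aleph_1$. There is then an uncountable set $A\sub\cantor$, concentrated on a countable subset, such that each $G_\delta$-set containing $A$ contains a hull, cf. \cite{JMSS}, \cite{BS}. It contains no Cantor set, so its complement $X$ is not Polish. If $\M\sub P(X)$ is compact, each point of $A$ has neighbourhoods which are uniformly small for $\M$. So each countable subset of $A$, and by concentration $A$ itself, lies in a $G_\delta$-set on which $\M$ vanishes. Hence $X$ has (P).

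Let now $\mathfrak b>\aleph_1$. By the Laver property, if a slalom $t$ satisfies $|t(n)|\le v(n)$ for a ground model function $v$, then $t$ is contained termwise in a ground model slalom $t'$ with $|t'(n)|\le2^nv(n)$. In particular, the ground model points of $Z$ form a large set $\{z_\alpha:\alpha<\omega_1\}$.

For $j\ge1$, let $v_j(n)=2^{n^2/j}$, and let $\mathscr S_j$ be the compact space of slaloms $c$ with $|c(n)|\le v_j(n)$. For large $n$ we have $(n+1)4^nv_{j+1}(n)\le v_j(n)$. Diagonalizing over the $\aleph_1$ ground model slaloms, we get $c^j_\alpha\in\mathscr S_j$, $\alpha<\omega_1$, such that
\begin{equation}\label{capture}
\begin{gathered}
\text{if $|t(n)|\le2^nv_{j+1}(n)$ for all $n$, then for all but countably many $\alpha$}\\
\text{we have $t(n)\sub c^j_\alpha(n)$ for all large $n$.}
\end{gathered}
\end{equation}
Let $\Ev(c)$ be the $\sigma$-compact set of points evading $c$, where points of $Z$ are also regarded as slaloms. In the Cantor set $Z\times Z$ we let
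\[
A=\bigcup_{j\ge1}\ \bigcup_{\alpha<\omega_1}\Ev(c^j_\alpha)\times\Ev(z_\alpha),\qquad X=(Z\times Z)\setminus A.
\]

Let $\M\sub P(X)$ be compact and let $j\ge1$. The pairs $(c,z)\in\mathscr S_{j+1}\times Z$ such that $\M$ vanishes on $\Ev(c)\times\Ev(z)$ form a $G_\delta$-set, which contains all pairs $(c^{j+1}_\alpha,z_\alpha)$. As $\mathfrak b>\aleph_1$, these pairs lie in a $\sigma$-compact subset of it. By Lemma \ref{frostman}, the $G_\delta$-set carries a probability measure $\nu$ whose $z$-marginal is spread. Let
\[
t_j(n)=\{u:\nu\{(c,z):u\in c(n)\}>2^{-n}\},
\]
so that $|t_j(n)|\le2^nv_{j+1}(n)$. By the Borel--Cantelli lemma, each point of $\Ev(t_j)\times Z$ belongs to $\Ev(c)\times\Ev(z)$ for $\nu$-almost all $(c,z)$. By Fubini's theorem,
\begin{equation}\label{strip}
\M\text{ vanishes on }\Ev(t_j)\times Z.
\end{equation}
By \eqref{capture}, the sets $\Ev(t_j)\times Z$ contain all but countably many of the rectangles making up $A$. So $\M$ vanishes on a hull, and $X$ has (P).

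Again by \eqref{capture}, a point of $Z$ evades $c^j_\alpha$ for only countably many pairs $(j,\alpha)$. The sets $\Ev(z_\alpha)$ being meager, $X$ projects onto the first axis. If $X$ were Polish, the Jankov--von Neumann theorem would give $\mu\in P(X)$ whose first marginal is the uniform product measure on $Z$. This contradicts \eqref{strip} for $\M=\{\mu\}$ and $j=1$, because $\sum_n|t_1(n)|/h_n<\infty$. \qed

\section{Comments}\label{comments}

\subsection{What remains of the problem}
Each $\sigma$-compact subset of a set $X\sub\cantor$ lies in a Polish subspace exactly when $\cantor\setminus X$ has the Hurewicz covering property, and in ZFC there are non-Polish sets with this property, cf. \cite{JMSS}. Theorem \ref{main} thus says that, consistently, every universally measurable Prokhorov set with Hurewicz complement is Polish. The Hurewicz property is what provides the hulls in \eqref{miss}. We do not know whether it can be omitted, in our model or in another one.

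By Theorems \ref{weak diamond} and \ref{laver}, a model in which all universally measurable Prokhorov sets are Polish must satisfy $2^{\aleph_0}=2^{\aleph_1}$ and violate $\diamondsuit(2,=)$. Moreover, it cannot be obtained from a model of CH by a proper forcing with the Laver property.

\subsection{Further properties of the model}
The first paragraph of Section \ref{proof laver} uses only $\mathfrak b=\aleph_1$. Hence $\mathfrak b=2^{\aleph_0}=\aleph_2$ in the model of Section \ref{forcing}, and unions of $\aleph_1$ compact sets are Hurewicz there. So in this model, an intersection of fewer than continuum many open subsets of $\cantor$ is a $G_\delta$-set if and only if all compact sets of probability measures on it are uniformly tight.

Compact sets of measures on a consonant separable metrizable space are uniformly tight, cf. \cite{Bou1}. Theorems \ref{main} and \ref{weak diamond} therefore show also that the statement ``every consonant subset of $\cantor$ with Hurewicz complement is Polish'' is independent of ZFC.

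\end{document}
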